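\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[linktoc=page]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\dif}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{The mass gap of the 2D lattice Abelian Yang--Mills--Higgs measure at almost every coupling}
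\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Abelian Yang--Mills--Higgs measure on the square lattice has a mass gap whenever the susceptibility of $|\phi|^2$ is finite.
The gauge coupling, the lattice spacing and the polynomial Higgs potential are arbitrary, and the gap holds for all observables.
It follows that the model is massive for every value of the Higgs mass outside a closed set of Lebesgue measure zero.
This set can be non-empty. For a Higgs field of fixed length there are no exceptions, and we obtain a gap on the whole Fradkin--Shenker phase diagram.
We first show that the gauge field decorrelates exponentially when the modulus of the Higgs field is frozen, at a rate which does not depend on the modulus.
We then control the modulus by combining monotonicity with a variational bound on entropy and a martingale argument.
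Our bounds are not uniform in the lattice spacing.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The model and problem}

The Abelian Yang--Mills--Higgs (YMH) model couples a real $1$-form $A$ to a complex scalar field $\phi$ through the action
\begin{equation}\label{eq:action}
\mathcal S(A,\phi)=\int_{\R^2}\Big(\frac1{2g^2}|\dif A|^2+\frac12|(\dif+iA)\phi|^2+\frac{m^2}2|\phi|^2+\mathcal V(|\phi|^2)\Big)\dif x .
\end{equation}
Here $g>0$ is the charge, $m^2\in\R$, and $\mathcal V$ is a polynomial with positive leading coefficient.
Brydges, Fr\"ohlich and Seiler \cite{BFS79,BFS81} constructed the corresponding field theory from its lattice approximation.
Of the Osterwalder--Schrader axioms they left only clustering open.
On the torus the measure has since been obtained by stochastic quantisation \cite{BC24} and by the variational method \cite{BCCKM26}.

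What makes the model interesting is its behaviour at large distances.
Without a gauge field, a complex scalar in two dimensions has an entire Kosterlitz--Thouless phase with power-law correlations; for the XY model this is proved in \cite{FS81}.
The Higgs mechanism predicts that any non-zero charge removes this phase and produces a \emph{mass gap}, that is, exponential decay of all truncated correlations.
Even on the lattice, the proofs of a gap known to us require strong coupling, a heavy scalar, or a model close to a massive Gaussian field \cite{OS78,FS79,BIJB84,CY25}.
They do not reach the region between the confinement and Higgs regimes, where there is no small parameter.

A gap cannot be expected at all couplings, because the modulus $|\phi|$ may undergo phase transitions of liquid--gas type, and these are expected to end at critical points.
The natural conjecture is that such transitions are the only obstruction.
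We prove this conjecture for the lattice model, at every lattice spacing.

\subsection{Regularised measures and the main result}

A configuration consists of $\phi_x\in\mathbb C$ for each site and $A_{xy}=-A_{yx}\in\R/2\pi\Z$ for each edge.
Fix $\beta\in(0,\infty)$ and let $w$ be either the Wilson or the Villain weight,
\[
w(\theta)=e^{\beta\cos\theta}\qquad\text{or}\qquad w(\theta)=\sum_{j\in\Z}e^{-\beta(\theta+2\pi j)^2/2}.
\]
Fix also a real polynomial $V$ of degree $n\ge2$ with leading coefficient $c_n>0$.
For $h\in\R$, and for $\Lambda$ a box in $\Z^2$ or a discrete torus, define
\begin{equation}\label{eq:measure}
\dif\mu_{\Lambda,h}=\frac1{\cZ_{\Lambda}}\prod_{p}w\big((\dif A)_p\big)\prod_{xy}e^{\operatorname{Re}(\bar\phi_xe^{iA_{xy}}\phi_y)}\prod_xe^{h|\phi_x|^2-V(|\phi_x|^2)}\,\dif A\,\dif\phi ,
\end{equation}
with products over the plaquettes, edges and sites of $\Lambda$.
The discretisation of \eqref{eq:action} with spacing $\varepsilon$ has this form, with
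\[
\beta=(g\varepsilon)^{-2},\qquad h=-\varepsilon^2m^2/2,\qquad V(t)=2t+\varepsilon^2\mathcal V(t),
\]
and any counterterms can be included in $\mathcal V$.

Let $\Lambda_k=\{-k,\dots,k\}^2$.
The measures $\mu_{\Lambda_k,h}$ converge to a translation invariant measure $\mu_h$, see Section~\ref{sec:bounds}.
We define the \emph{susceptibility} $\chi$ by
\[
\sigma(h):=\mu_h(|\phi_0|^2),\qquad \chi(h):=\limsup_{t\to0}\frac{\sigma(h+t)-\sigma(h)}t\in[0,\infty].
\]
We say that $\mu_h$ has a \emph{mass gap} $M>0$ if
\begin{equation}\label{eq:gap}
|\Cov_{\mu_h}(F,G)|\le e^{-Md}\,\|F\|_{L^2(\mu_h)}\|G\|_{L^2(\mu_h)}
\end{equation}
whenever $d\ge1$, $F$ depends on the fields in $\{x_1\le0\}$, and $G$ depends on the fields in $\{x_1\ge d\}$.
In the Osterwalder--Schrader Hilbert space, \eqref{eq:gap} implies that the vacuum is unique and that the transfer matrix has norm at most $e^{-M}$ on its orthogonal complement.

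Finally, write $\cZ(u,v)$ for the partition function of $(\Z/u\Z)\times(\Z/v\Z)$, and set
\begin{equation}\label{eq:sL}
\T_L:=(\Z/L\Z)\times(\Z/2L\Z),\qquad s_L(h):=\log\frac{\cZ(L,2L)^2}{\cZ(2L,2L)} .
\end{equation}

\begin{theorem}\label{thm:main}
For every $\beta$, $V$ and $h$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\chi(h)<\infty$.
\item $s_L(h)<1/100$ for some $L\in16\N$.
\item $\sigma$ is infinitely differentiable in a neighbourhood of $h$.
\end{enumerate}
If they hold, then $\mu_h$ has a mass gap $1/L$, with $L$ as in \textup{(ii)}, and the periodic measures $\mu_{\T_{16k},h}$ converge to $\mu_h$ as $k\to\infty$.

The set $\cE:=\{h:\chi(h)=\infty\}$ is closed and has Lebesgue measure zero.
In particular, the model has a mass gap for an open set of Higgs masses of full measure.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}.
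The theorem excludes a massless phase.
It also excludes transitions of Kosterlitz--Thouless type, and any other at which the gap closes while the susceptibility is finite.

\begin{remark}
The non-compact model of \cite{BFS79}, with real $A$ and Gaussian plaquette action, is covered.
In a box it reduces modulo $2\pi$ to the Villain model.
Given the reduced fields, the real field strengths $(\dif A)_p$ are independent, and the law of each depends only on its own value modulo $2\pi$.
Taking conditional expectations extends \eqref{eq:gap} to functions of them.
\end{remark}

\begin{remark}\label{rem:continuum}
We do not prove a mass gap for the continuum theory.
The implication from (ii) to the gap involves no model-dependent constant.
However, the scale $L$ that we obtain from (i) depends on $\beta$ and $V$, and we do not show that $\varepsilon L$ stays bounded as $\varepsilon\to0$.
\end{remark}

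\subsection{Main ingredients}

Write $\rho=|\phi|^2$.
The full model is a Markov field without a useful order, while the field $\rho$ is monotone but not Markov.
We therefore integrate in two stages.

\paragraph{The conditional gauge measure.}
Given $\rho$, the remaining variables are dual to an integer-valued height function, the electric field.
In Section~\ref{sec:conditional} we show that its sign clusters have exponential tails, uniformly in $\rho$.
The strict positivity of $w$, which fails at zero charge, is used twice.
It gives a Gaussian bound that excludes thick clusters.
It also lets us subtract a constant from $w$, which pins the heights at random and cuts thin clusters.
As a result, the effective interaction of $\rho$ decays exponentially.

\paragraph{Boundary influence.}
Finite susceptibility gives a Gaussian bound on the Laplace transform of $\sum_x\rho_x$.
The variational formula for entropy then bounds the effect of a boundary condition on the mean of $\rho$ by a relative entropy.
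Monotonicity bounds this entropy in turn by the effect on the mean along a curve.
Iterating the two bounds shows that a boundary at distance $k$ changes the mean by at most $1/k$, up to a power of $\log k$.

\paragraph{A zero--two argument.}
In two dimensions the rate $1/k$ is borderline: the total discrepancy along a curve of length $k$ need not be small.
It is, however, $o(\log k)$, so the two conditional laws inside the curve overlap by $k^{-o(1)}$.
There are $k$ nested curves, and across most of them a bounded martingale hardly moves.
This turns the weak overlap into closeness in total variation, see Proposition~\ref{prop:indep}.

\paragraph{The partition function ratio.}
It follows that two opposite columns of $\T_L$ are nearly independent, which forces $s_L$ to be small.
The doubling argument of \cite{OAI26} propagates this to all larger scales and yields the gap.

\subsection{Properties of the measure}

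\paragraph{Higgs fields of fixed length.}
Replacing the site weight in \eqref{eq:measure} by the constraint $|\phi_x|^2=\alpha$ gives the model of Fradkin and Shenker \cite{FS79}.

\begin{theorem}\label{thm:fixed}
For every $\beta\in(0,\infty)$ there is $M>0$ such that, for all $\alpha\ge0$, the fixed-length measures on $\Lambda_k$ and on $\T_{16k}$ converge to a common limit with mass gap $M$.
Moreover, covariances of bounded local gauge-invariant observables decay exponentially in $\Lambda_k$, uniformly in $k$ and $\alpha$.
\end{theorem}

\paragraph{Exceptional masses.}
When the modulus fluctuates, the exceptional set does occur.

\begin{proposition}\label{prop:nonempty}
For every $\beta\in(0,\infty)$ there is a polynomial $V$ for which $\cE\neq\varnothing$.
\end{proposition}

These statements are proved in Sections~\ref{sec:proof} and~\ref{sec:exceptional}, respectively.

\subsection{Related work}

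\begin{itemize}
\item Our starting point is \cite{BCCKM26}, which constructs the continuum measure on the torus by conditioning on one field and estimating the weight left on the other.
We disintegrate in the opposite order.
The non-Abelian measure on the torus was constructed in \cite{BCHZ26}.
These works concern the ultraviolet problem in finite volume.

\item Osterwalder and Seiler \cite{OS78} proved a gap for lattice Higgs models by convergent expansions, see also \cite{FS79}.
Balaban, Imbrie, Jaffe and Brydges \cite{BIJB84} treated a fluctuating modulus at weak coupling, and a programme towards the continuum was pursued in \cite{BIJ88}.
For fixed length and in all dimensions $d\ge2$, Chatterjee and Yakir \cite{CY25} prove exponential decay when $\alpha/\beta$ is fixed and $\beta$ is large.
They indicate an extension to $\alpha\ge\beta/\log\beta$ and ask how the infimum of the admissible $\alpha$ behaves as $\beta\to\infty$.
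By Theorem~\ref{thm:fixed}, in two dimensions every $\alpha$ is admissible.

\item For the spin two-point function of Ising-type ferromagnets in zero field, finite susceptibility implies exponential decay by Simon's inequality \cite{Sim80}.
We know of no analogue for truncated correlations of $|\phi|^2$ in a gauge theory.
The borderline rate $1/k$ also arises in the planar random field Ising model, where it is overcome by a tortuosity estimate \cite{DX21,AHP20}.
Our substitute is in the spirit of the zero--two law \cite{Der76} and of the planar entropy argument of Holley and Stroock \cite{HS77}.

\item The use of Ginibre's inequalities \cite{Gin70} in this model goes back to \cite{BFS79}.
The monotonicity of the absolute value of a height function is developed by Lammers and Ott \cite{LO24}.
It was obtained for the dual of the XY model, by subdividing edges, by van Engelenburg and Lis \cite{EL23}.
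Lemma~\ref{lem:absFKG} is a version of their results.

\item The doubling argument in Section~\ref{sec:doubling} is taken from OpenAI's work on the $O(4)$ model \cite[Sec.~2]{OAI26}.
We repeat it because our spins are unbounded and our tori have a different shape.
That paper also uses successive conditioning to reach invariant observables, whose decay is there deduced from the decay of charged ones.
Here the modulus can have transitions of its own, and Section~\ref{sec:marginal} is needed.
\end{itemize}

\subsection{Notation}

\paragraph{Constants.}
The letters $C,c$ denote positive constants that may change from line to line and never depend on the volume.
In Section~\ref{sec:conditional} they depend only on $w$ unless indicated.
Elsewhere they may also depend on $V$ and $h$.
We write $\N=\{1,2,\dots\}$.

\paragraph{Lattices.}
Distances are in the maximum norm, and all periods are even and at least $4$.
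Plaquettes are regarded as vertices of the dual lattice.
For a function $\eta$ on plaquettes, $\nabla_e\eta$ is its increment across the edge $e$.

\paragraph{Measures.}
Angles are integrated against normalised Haar measure, and $\hat f$ denotes Fourier coefficients.
Both weights $w$ are even, entire and strictly positive on $\R$, and $\hat w>0$.
The Fourier coefficients of $e^{J\cos\theta}$ are the Bessel functions $I_j(J)$.
Each $I_j$ is a power series with non-negative coefficients, in which all powers have the parity of $j$.
We set $\|\mu-\nu\|_{\TV}=\sup_E|\mu(E)-\nu(E)|$.
Monotonicity is meant in the weak sense.

\section{Classical correlation inequalities}\label{sec:classical}

\subsection{Unitary gauge}

A \emph{model} $\cM$ is a set of edges and plaquettes of some torus $\T_L$.
Its measure $\mu_\cM$ is given by \eqref{eq:measure} on $\T_L$, keeping only the edge and plaquette factors that belong to $\cM$.
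A box or a strip is identified with the model consisting of the edges and plaquettes that it contains.
We suppress $h$ when it is fixed.

Write $\phi_x=\sqrt{\rho_x}e^{i\theta_x}$ and $B_{xy}=A_{xy}+\theta_y-\theta_x$.
The angles $\theta_x$ are independent, uniform, and independent of $(\rho,B)$.
The law of $\rho$ has density proportional to $Z_\cM(\rho)\prod_xe^{h\rho_x-V(\rho_x)}$, where
\begin{equation}\label{eq:Zrho}
Z_\cM(\rho):=\int\prod_{p\in\cM}w\big((\dif B)_p\big)\prod_{e}e^{J_e\cos B_e}\,\dif B,\qquad J_{xy}:=\one_{\{xy\in\cM\}}\sqrt{\rho_x\rho_y}.
\end{equation}
We write $\av{\cdot}_{\cM,\rho}$ for the corresponding conditional expectation over $B$.

\subsection{Monotonicity and moments}

Ginibre's inequalities \cite{Gin70} concern finitely many angles $\vartheta$ with density proportional to $\exp\sum_aJ_a\cos(a\cdot\vartheta)$, where the $a$ are integer vectors and $J_a\ge0$.
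They state that the mean of each $\cos(a\cdot\vartheta)$ is non-negative and increasing in all the couplings.
The normalised Villain weight is the uniform limit of the $N$-fold convolution of the normalised Wilson weight with parameter $N\beta$.
Such a convolution has Ginibre's form once auxiliary angles are added, so the inequalities apply to both choices of $w$.
Hence
\[
\frac{\partial\log Z_\cM}{\partial\sqrt{\rho_x}}=\sum_{y:\,xy\in\cM}\sqrt{\rho_y}\,\av{\cos B_{xy}}_{\cM,\rho}
\]
is non-negative and increasing in $\rho$ and in $\cM$.
This proves the first sentence of the next lemma.
The rest follows from the FKG inequality, which says that a log-supermodular density with respect to a product measure is positively associated \cite{Pre74}.

\begin{lemma}\label{lem:FKG}
The function $Z_\cM$ is increasing and log-supermodular, and $Z_\cM/Z_{\cM'}$ is increasing if $\cM'\subset\cM$.
The law of $\rho$ is positively associated, and it is stochastically increasing in $\cM$ and in $h$.
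This remains true if $h$ depends on the site, and if some of the $\rho_x$ are fixed or restricted to an interval.
\end{lemma}

\begin{lemma}\label{lem:moments}
One has $\mu_\cM(e^{c_n\rho_x^n/2})\le C$ for all $\cM$ and $x$, locally uniformly in $h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:FKG} it suffices to treat the full torus, where the expectation is a finite number $X$ independent of $x$.
Condition on everything except $\phi_x$.
The hopping terms at $x$ have zero angular mean, so by Jensen's inequality they increase the normalising constant.
They are also at most $2\rho_x+\frac12\sum_{y\sim x}\rho_y$.
The conditional expectation of $e^{c_n\rho_x^n/2}$ is therefore at most $C\exp(\frac12\sum_{y\sim x}\rho_y)$.
H\"older's inequality and $n\ge2$ give $X\le C\mu_{\T_L}(e^{2\rho_0})\le CX^{1/2}$.
\end{proof}

\section{Conditional gauge measure}\label{sec:conditional}

\subsection{Set-up of the dual model}

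For $J\in[0,\infty)$ let $\iota_J(j)=I_j(J)/I_0(J)$, and let $\iota_\infty\equiv1$ be the limit as $J\to\infty$.
Given couplings $J_e\in[0,\infty]$ and a set $Y$ of plaquettes of $\T_L$, define a probability measure on integer-valued functions $\eta$ of the plaquettes by
\begin{equation}\label{eq:dual}
\bP^Y_J(\eta)\propto\one_{\{\eta=0\text{ on }Y\}}\prod_{p\notin Y}\hat w(\eta_p)\prod_e\iota_{J_e}(\nabla_e\eta).
\end{equation}
We call $\eta$ the \emph{height function} and say that it is \emph{pinned} on $Y$.
Expanding each $w$ in \eqref{eq:Zrho} in a Fourier series shows that $Z_\cM(\rho)/\prod_eI_0(J_e)$ is the sum of the weights \eqref{eq:dual}, where $Y$ is the set of plaquettes outside $\cM$.
The main result of this section is the following.

\begin{proposition}\label{prop:heights}
Let $Y\subset Y'$ and $D$ be sets of plaquettes.
For all couplings $J$, the laws of $\eta|_D$ under $\bP_J^Y$ and $\bP_J^{Y'}$ differ in total variation by at most $C|D|e^{-c\dist(D,Y'\setminus Y)}$.
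\end{proposition}

For the proof we may take $J$ finite.
Let $N\ge\max\{2,\max_eJ_e\}$ be an integer, and replace the dual edge crossing $e$ by a path of $N$ edges.
Extend $\eta$ to the new vertices, giving each edge of this path the weight $1$ if the increment along it is $0$, the weight $\tau_e:=J_e/2N\le\frac12$ if it is $\pm1$, and the weight $0$ otherwise.
Summing over the new vertices amounts to replacing $e^{J_e\cos B_e}$ by
\begin{equation}\label{eq:Nweight}
\big(1+N^{-1}J_e\cos B_e\big)^N\ge0 .
\end{equation}
The law of the heights of the plaquettes converges to \eqref{eq:dual} as $N\to\infty$, by dominated convergence.
So it is enough to work on the subdivided graph with constants independent of $N$.
We do so until the proposition is proved, writing $\bP^Y$ for the measures and $\bP=\bP^\varnothing$.

\subsection{Sign clusters}

A \emph{cluster} is a connected component of $\{\eta\ne0\}$.
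Increments are at most $1$, so $\eta$ has constant sign on each cluster.
Given $a=|\eta|$, these signs are independent and uniform.

\begin{lemma}\label{lem:absFKG}
The law $\pi$ of $a$ satisfies $\pi(a\vee b)\pi(a\wedge b)\ge\pi(a)\pi(b)$.
Consequently, the conditional law of $a$ given its values on a set of vertices is stochastically increasing in those values.
The same holds if $\hat w$ is replaced by any positive, even, summable function.
\end{lemma}

\begin{proof}
Let $\omega(a)$ be the set of edges on which $a$ has no zero.
Let $\mathsf k(\omega)$ be the number of components of the spanning subgraph $\omega$, counting isolated vertices.
Then $\pi(a)$ is a product of vertex weights, edge weights, and $2^{\mathsf k(\omega(a))}$, where each zero of $a$ carries an extra vertex weight $\frac12$.
The vertex weights satisfy the inequality with equality.
Each edge weight satisfies it because it is a log-concave function of the increment.
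The function $\mathsf k$ is supermodular, and $\omega(a\wedge b)=\omega(a)\cap\omega(b)$.

It remains to account for edges of $\omega(a\vee b)$ outside $\omega(a)\cup\omega(b)$, where we may assume $\pi(a)\pi(b)>0$.
On such an edge $a$ and $b$ take the values $(1,0)$ and $(0,1)$.
The edge lowers $\mathsf k$ by at most one, but its weights contribute a factor $\tau_e^{-2}\ge4$ in our favour.
This proves the inequality.
Stochastic monotonicity is then Holley's inequality, which for weights that may vanish follows from the four functions theorem \cite{AD78}, after truncating the heights.
\end{proof}

\begin{lemma}\label{lem:clusters}
For every plaquette $p$, the $\bP$-probability that a cluster joins $p$ to a plaquette at distance $d$ is at most $Ce^{-cd}$.
\end{lemma}

\begin{proof}
All distances in $\T_L$ are at most $L$.
After changing $C$ and $c$, we may therefore assume that $d$ is large and $d\le L/4$, and use planar coordinates centred at $p$.
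Set
\[
\kappa:=\tfrac12\min w,\qquad \tilde w:=w-\kappa,\qquad q:=\kappa/\max w .
\]
The function $\tilde w$ is strictly positive and has positive Fourier coefficients.
Let $\tilde\bP^Y$ be the measures defined with $\tilde w$ in place of $w$.

\smallskip\noindent\emph{Step 1: random pinning.}
Expanding $\hat w=\kappa\one_{\{0\}}+\hat{\tilde w}$ at every plaquette represents $\bP$ as a mixture of the $\tilde\bP^Y$.
The probability of $Y$ is proportional to
\[
\int\kappa^{|Y|}\prod_{p'\notin Y}\tilde w\big((\dif B)_{p'}\big)\prod_e\big(1+N^{-1}J_e\cos B_e\big)^N\dif B .
\]
The integrand is non-negative by \eqref{eq:Nweight}.
Given $B$, the plaquettes belong to $Y$ independently, each with probability at least $q$.
Thus $Y$ dominates Bernoulli percolation of density $q$.

Let $E_Y$ be the event that a path in $\{\eta\ne0\}\setminus Y$ joins $p$ to distance $d$.
It is increasing in $a$ and decreasing in $Y$, and $\tilde\bP^Y(E_Y)\le\tilde\bP(E_Y)$ by Lemma~\ref{lem:absFKG}.
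It therefore suffices to bound the probability of $E_Y$ when $\eta$ has law $\tilde\bP$ and $Y$ is an independent Bernoulli set of density $q$.

\smallskip\noindent\emph{Step 2: a Gaussian bound.}
The function $|\tilde w(\theta-it)|^2$ is smooth, and even in $t$.
Since $\tilde w>0$, there is $b\ge1$ with $|\tilde w(\theta-it)|\le e^{bt^2}\tilde w(\theta)$ for $\theta\in\R$ and $|t|\le1$.
Inserting $e^{t\eta_{p'}}$ shifts the argument of $\tilde w$ at $p'$ by $-it$.
Using \eqref{eq:Nweight} again, for any set $D$ of plaquettes,
\[
\tilde\bE\exp\Big(t\sum_{p'\in D}\eta_{p'}\Big)\le e^{bt^2|D|},\qquad|t|\le1 .
\]
Let $\mathcal C$ be the cluster of $p$, taken to be empty if $\eta_p=0$.
Given $a$, with probability at least $\frac14$ this cluster is positive and the other clusters make a non-negative total contribution to the sum.
Markov's inequality with $t=u/(2b|D|)$ gives
\begin{equation}\label{eq:thick}
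\tilde\bP\big(|\mathcal C\cap D|\ge u\big)\le4\exp\Big(-\frac{u^2}{4b|D|}\Big)
\end{equation}
for $0<u\le|D|$. For larger $u$ the bound is trivial.

\smallskip\noindent\emph{Step 3: a Peierls argument.}
Let $Q,K$ be large integers, and let $k=\lfloor d/25K\rfloor\ge1$.
Tile the plane by the boxes $z+[0,K)^2$ with $z\in K\Z^2$.
Among the boxes visited by a path realising $E_Y$ there is a self-avoiding nearest-neighbour chain of $25k$ boxes, starting from the box of $p$.
There are at most $4^{25k}$ such chains.
From each chain select, by a fixed rule, $k$ boxes whose corners $z$ are congruent modulo $5K$.
The rings $\{|x-z|=j\}$, with $z$ selected and $K<j\le2K$, are $Kk$ disjoint sets, and their union $D$ satisfies $|D|\le25K^2k$.
The path has diameter greater than $4K$, so it crosses every ring.
Hence every ring meets $\mathcal C\setminus Y$.

Fix the chain.
By \eqref{eq:thick}, the event $|\mathcal C\cap D|\ge QKk$ has probability at most $4e^{-Q^2k/100b}$.
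On its complement, at least $Kk/2$ rings contain at most $2Q$ points of $\mathcal C$.
Given $\eta$, each of these rings has all its points of $\mathcal C$ in $Y$ with probability at least $q^{2Q}$, independently of the others.
The probability of $E_Y$ is thus at most
\[
4^{25k}\Big(4e^{-Q^2k/100b}+(1-q^{2Q})^{Kk/2}\Big).
\]
Choosing first $Q$ and then $K$ makes this at most $5e^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heights}]
We couple $\eta\sim\bP^Y$ and $\eta'\sim\bP^{Y'}$ by revealing their absolute values $a$ and $a'$.
Start with the set $Y'\setminus Y$, on which $a\ge a'=0$.
As long as an unrevealed vertex is adjacent to a revealed vertex with $a\neq0$, reveal both values there, keeping $a\ge a'$.
This is possible by Lemma~\ref{lem:absFKG}.
When the procedure stops, $a=a'=0$ on the outer boundary of the unrevealed set.
On that set $\eta$ and $\eta'$ have the same conditional law, and we take them to be equal.

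If a plaquette of $D$ has been revealed, then a cluster of $\eta$ joins it or one of its four neighbours to $Y'\setminus Y$.
This event is increasing in $a$, so it is at most as likely under $\bP^Y$ as under $\bP$.
Lemma~\ref{lem:clusters} and a union bound complete the proof.
\end{proof}

\subsection{Bounds}\label{sec:bounds}

Say that $(\cM,\rho)$ and $(\cM',\rho')$ \emph{agree to distance $d$ from $x$} if $\rho=\rho'$ on $x+\Lambda_d$ and the models contain the same edges and plaquettes of $x+\Lambda_d$.
In that case, pinning all plaquettes that are not contained in $x+\Lambda_{d-1}$ makes the two height measures equal.
By Proposition~\ref{prop:heights}, the laws of the heights near $x$ are therefore exponentially close in $d$.

\begin{lemma}\label{lem:local}
Let $F$ and $G$ be functions bounded by $1$ of the $B_e$ in $x+\Lambda_r$ and $y+\Lambda_r$, respectively.
If $(\cM,\rho)$ and $(\cM',\rho')$ agree to distance $d$ from $x$, then
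\[
|\av F_{\cM,\rho}-\av F_{\cM',\rho'}|\le C_re^{-cd}.
\]
Moreover, for all $(\cM,\rho)$,
\[
|\av{FG}_{\cM,\rho}-\av F_{\cM,\rho}\av G_{\cM,\rho}|\le C_re^{-c\dist(x,y)}.
\]
\end{lemma}

\begin{proof}
We may assume that the distances are large compared with $r$.
Let $E_0$ be the set of edges of $x+\Lambda_r$, and let $v=\prod_{e\in E_0}e^{J_e\cos B_e}/I_0(J_e)$, which is a probability density.
Let $\bE^\infty$ denote expectation under \eqref{eq:dual} with $J_e$ replaced by $\infty$ on $E_0$.
With the appropriate orientation of $\nabla\eta$, Fourier expansion gives
\[
\av F_{\cM,\rho}=\frac{\bE^\infty\big[\widehat{Fv}(\nabla\eta|_{E_0})\big]}{\bE^\infty\big[\hat v(\nabla\eta|_{E_0})\big]} .
\]
Both integrands are bounded by $1$.
The denominator is the ratio of the partition function with $B|_{E_0}$ integrated against $v$ to the one with $B|_{E_0}=0$.
It is thus at least $(\min w/\max w)^{2|E_0|}$, and the first bound follows from Proposition~\ref{prop:heights}.

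For the second bound, use the same formula with $E_0$ the edges of both boxes, and pin all plaquettes whose distance from $\{x,y\}$ exceeds $\dist(x,y)/3$.
This changes the expectations by $C_re^{-c\dist(x,y)}$ at most, and makes the heights near $x$ and near $y$ independent.
\end{proof}

We can now construct $\mu_h$.
By Lemmas~\ref{lem:FKG} and~\ref{lem:moments}, the law of $\rho$ under $\mu_{\Lambda_k}$ increases to a limit, together with its moments.
Comparing with translated boxes shows that the limit is translation invariant.
For a bounded continuous local function $F$ of $(\rho,B)$ and any $\cM\supset\Lambda_d$, Lemma~\ref{lem:local} approximates $\av F_{\cM,\rho}$ uniformly by $\av F_{\Lambda_d,\rho}$, which is local and continuous in $\rho$.
Thus, along models that exhaust $\Z^2$,
\begin{equation}\label{eq:conv}
\text{convergence of the law of $\rho$ implies convergence of the full measure,}
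\end{equation}
and the limit is determined by the limiting law of $\rho$.
In particular $\mu_h$ exists, and $\sigma$ is finite and increasing.

The next lemma controls the effective interaction of $\rho$.
For $R\ge1$ define
\begin{equation}\label{eq:psi}
H_x(\cM,\rho):=\frac{\partial\log Z_\cM}{\partial\rho_x}(\rho),\qquad \psi(t):=\int_0^t\min\big\{R,\sqrt{R/u}\big\}\,\dif u .
\end{equation}

\begin{lemma}\label{lem:force}
Suppose that $(\cM,\rho)$ and $(\cM',\rho')$ agree to distance $d\ge0$ from $x$, and that $\rho_y,\rho'_y\le R$ for the four neighbours $y$ of $x$. Then
\[
|H_x(\cM,\rho)-H_x(\cM',\rho')|\le Ce^{-cd}\,\psi'(\rho_x).
\]
\end{lemma}

\begin{proof}
Define $T$ by $\sqrt T=\sqrt{\rho_x}+R^{-1/2}$, so that $T-\rho_x\ge1/\psi'(\rho_x)$.
Let $z(t)$ be $Z_\cM$ with $\rho_x$ replaced by $t$, divided by $Z_\cM$ with $\rho_x$ replaced by $T$.
Raising $\rho_x$ to $T$ changes four couplings by at most $1$ each, so $z(\rho_x)\ge e^{-4}$.
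If $\bE_T$ denotes the height measure with $\rho_x$ replaced by $T$, then
\[
z(t)=\bE_T\Big[\frac{\Pi_\eta(t)}{\Pi_\eta(T)}\Big],\qquad \Pi_\eta(t):=\prod_{y:\,xy\in\cM}I_{\nabla_{xy}\eta}\big(\sqrt{t\rho_y}\big).
\]
The increments of $\eta$ around $x$ add up to zero, and they vanish across edges outside $\cM$.
Hence $\Pi_\eta$ is an entire power series in $t$ with non-negative coefficients.
So $|\Pi_\eta(t)|\le\Pi_\eta(T)$ and $|z(t)|\le1$ for complex $|t|\le T$.
Cauchy's estimate on the disc of radius $T-\rho_x$ about $\rho_x$ gives $|\partial_tz(\rho_x)|\le\psi'(\rho_x)$.
Since $H_x=\partial_tz(\rho_x)/z(\rho_x)$, this proves the claim for $d<3$.

For $d\ge3$, the function $\Pi_\eta$ is the same for both sets of data and depends on four heights.
By Proposition~\ref{prop:heights}, the two functions $z$ differ by at most $Ce^{-cd}$ on $|t|\le T$.
Applying Cauchy's estimate to their difference finishes the proof.
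\end{proof}

\section{The marginal of the modulus}\label{sec:marginal}

\subsection{Set-up of the comparison}\label{sec:comparison}

Throughout this section $k$ is a sufficiently large integer, and
\[
R=R_k:=(C_0\log k)^{1/n},\qquad \ell:=\lceil(\log k)^2\rceil .
\]
Let $\Omega_j$ denote either the box $\Lambda_j$ in a torus $\T_L$ with $L\ge16k$, or the strip $\{|x_1|\le j\}$ in $\T_{16k}$.
We compare two models satisfying
\begin{equation}\label{eq:setting}
\Omega_{4k}\subset\cM'\subset\cM,\qquad \mu_\cM(\rho_x)-\mu_{\cM'}(\rho_x)\le\delta\quad\text{for all }x\in\Omega_{4k}.
\end{equation}
Let $\nu$ and $\nu'$ be the laws of $\rho$ under $\mu_\cM$ and $\mu_{\cM'}$, conditioned on the event that $\rho\le R$ on $\Omega_{4k}$.
By Lemma~\ref{lem:moments} we can fix $C_0$ so that this event fails with probability at most $k^{-10}$.
Lemma~\ref{lem:FKG} shows that $\nu$ dominates $\nu'$.
Positive association and the Cauchy--Schwarz inequality give
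\begin{equation}\label{eq:trunc}
\mu_\cM(\rho_x)-k^{-1}\le\nu(\rho_x)\le\mu_\cM(\rho_x),
\end{equation}
and likewise for $\nu'$.

For a set $X$ of sites, let $\gamma_X(\cdot\,|\rho)$ and $\gamma'_X(\cdot\,|\rho')$ be the conditional laws on $X$ under $\nu$ and $\nu'$, given the values outside $X$.
We write $(s,\rho)$ for the configuration equal to $s$ on $X$ and to $\rho$ elsewhere.

\begin{lemma}\label{lem:ratio}
Let $X\subset\Omega_{3k+\ell}$, and let $\rho,\rho'\le R$ on $\Omega_{4k}$. Then
\[
\Big|\log\frac{\dif\gamma_X(\cdot\,|\rho)}{\dif\gamma'_X(\cdot\,|\rho')}\Big|\le\Delta_X:=\frac1k+C\sum_{x:\,0<\dist(x,X)\le\ell}e^{-c\dist(x,X)}\,|\psi(\rho_x)-\psi(\rho'_x)| .
\]
\end{lemma}

\begin{proof}
Both measures are normalised, so it suffices to bound the oscillation over $s\in[0,R]^X$ of $\log Z_\cM(s,\rho)-\log Z_{\cM'}(s,\rho')$.
Let $\rho''$ equal $\rho'$ within distance $\ell$ of $X$ and $\rho$ elsewhere.

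Write $\log Z_\cM(s,\rho)-\log Z_\cM(s,\rho'')$ as an integral of the $H_x$ along the segment from $\rho''$ to $\rho$.
By Lemma~\ref{lem:force}, a change of $s$ alters $H_x$ by at most $Ce^{-c\dist(x,X)}\psi'$, with $\psi'$ evaluated at the current value at $x$.
Integrating gives the sum in $\Delta_X$.

By the same lemma, each partial derivative in $s$ of $\log Z_\cM(s,\rho'')-\log Z_{\cM'}(s,\rho')$ is bounded by $CRe^{-c\ell}$.
The oscillation of this term is at most $Ck^2R^2e^{-c\ell}\le1/k$.
\end{proof}

The bound $\psi'\le R$ alone would give the next lemma with $R$ in place of $R^{3/4}$.
The improvement is needed for the quartic potential.

\begin{lemma}\label{lem:cost}
Let $(\rho,\rho')$ be a coupling of the marginals of $\nu$ and $\nu'$ on $\Omega_{4k}$ with $\rho\ge\rho'$.
Then
\[
\E\,\Delta_{\Omega_j}\le CR^{3/4}(k\delta+1),\qquad j\le3k .
\]
The same bound holds for the relative entropy, in either order, of the marginals of $\nu$ and $\nu'$ on $\Omega_k$.
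\end{lemma}

\begin{proof}
The coupling is ordered and $\psi$ is increasing, so the expectation depends only on single-site marginals.
We may thus use an ordered coupling of $\nu$ and $\nu'$ on the whole torus.
Put $\bar\delta=\delta+1/k$.
By \eqref{eq:setting} and \eqref{eq:trunc}, $\E(\rho_x-\rho'_x)\le\bar\delta$ on $\Omega_{4k}$.

Fix $x\in\Omega_{3k+\ell}$ and let $g(t)=\nu'(\rho_x\le t)-\nu(\rho_x\le t)$.
Then $g\ge0$ and $\int g\le\bar\delta$.
Since $Z_\cM$ and $Z_{\cM'}$ are increasing, $\gamma_{\{x\}}$ and $\gamma'_{\{x\}}$ dominate the law on $[0,R]$ with density proportional to $e^{ht-V(t)}$.
Both therefore give mass at most $Ct$ to $[0,t]$.
By Lemma~\ref{lem:ratio} these masses differ by at most $Ct\Delta_{\{x\}}$, and $\E\Delta_{\{x\}}\le CR\bar\delta$ because $\psi'\le R$.
Hence $g(t)\le CtR\bar\delta$.
Splitting the integral at $t=R^{-1/2}$, we obtain
\[
\E\big[\psi(\rho_x)-\psi(\rho'_x)\big]=\int_0^\infty\psi'g
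\le CR^{3/2}\bar\delta\int_0^{R^{-1/2}}\!\sqrt t\,\dif t+R^{3/4}\bar\delta\le CR^{3/4}\bar\delta .
\]
There are at most $Ck$ sites at each distance from $\Omega_j$ up to $\ell$, which gives the first claim.

The marginals on $\Omega_k$ are $\E\gamma_{\Omega_k}(\cdot\,|\rho)$ and $\E\gamma'_{\Omega_k}(\cdot\,|\rho')$.
The second claim follows from Lemma~\ref{lem:ratio} and the joint convexity of relative entropy.
\end{proof}

\subsection{Boundary influence}

Define
\[
\delta_k:=\sigma(h)-\mu_{\Lambda_k}(\rho_0),\qquad \delta_k^*:=\max\big\{0,\mu_{\T_{16k}}(\rho_0)-\sigma(h)\big\}.
\]
Both sequences are non-negative and bounded, and $\delta_k$ decreases to $0$.

\begin{proposition}\label{prop:influence}
If $\chi(h)<\infty$, then $\delta_k+\delta_k^*\le CR_k^{3/4}/k$.
\end{proposition}

\begin{proof}
The assumption gives $|\sigma(h+t)-\sigma(h)|\le C|t|$ for $|t|\le1$.
Let $\Sigma=\sum_{x\in\Lambda_k}(\rho_x-\sigma(h))$, let $K\ge5k$ and let $t\in[0,1]$.
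Tilting by $e^{\pm t\Sigma}$ changes $h$ on $\Lambda_k$ only.
By Lemma~\ref{lem:FKG}, this has less effect than changing it everywhere, so
\[
\frac{\dif}{\dif t}\log\mu_{\Lambda_K,h}(e^{\pm t\Sigma})\le\pm\sum_{x\in\Lambda_k}\big(\mu_{\Lambda_K,h\pm t}(\rho_x)-\sigma(h)\big).
\]
The means on the right increase to $\sigma(h\pm t)$ as $K\to\infty$. Integrating, we get
\begin{equation}\label{eq:laplace}
\log\mu_{\Lambda_K}(e^{t\Sigma})\le Ck^2t^2,\qquad\limsup_{K\to\infty}\log\mu_{\Lambda_K}(e^{-t\Sigma})\le Ck^2t^2 .
\end{equation}
We combine this with the variational inequality $P(f)\le\operatorname{Ent}(P|P')+\log P'(e^f)$, applied to marginals on $\Lambda_k$.
We use Section~\ref{sec:comparison} with boxes and with $\cM'=\Lambda_{5k}$.
Comparison with translated boxes gives
\[
\mu_{\cM'}(\rho_x)\ge\sigma(h)-\delta_k\quad\text{on }\Lambda_{4k},\qquad
\mu_{\cM'}(\rho_x)\le\sigma(h)-\delta_{6k}\quad\text{on }\Lambda_k .
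\]
For bounded $\delta$ put $\zeta=R^{3/4}(k\delta+1)\ge1$ and $t=\sqrt\zeta/k$, so that $t\le1$ for large $k$.
Note that $\nu\le2\mu_\cM$ and $\nu'\le2\mu_{\cM'}$.

First take $\cM=\Lambda_K$ and $\delta=\delta_k$.
Lemma~\ref{lem:cost} gives
\[
-t\,\nu'(\Sigma)\le C\zeta+\log\mu_{\Lambda_K}(e^{-t\Sigma}).
\]
By \eqref{eq:trunc}, the left side is at least $tk^2\delta_{6k}$.
Letting $K\to\infty$ and using \eqref{eq:laplace}, we find $k\delta_{6k}\le C\sqrt\zeta$.
Hence the numbers $b_k=R_k^{-3/4}(k\delta_k+1)$ satisfy $b_{6k}\le C\sqrt{b_k}+1$.
They are therefore bounded along powers of $6$.
Since $\delta_k$ is decreasing, $k\delta_k\le CR_k^{3/4}$ for all large $k$.

Now take $\cM=\T_{16k}$ and $\delta=\delta_k^*+\delta_k$.
The entropy bound in the other order and the first part of \eqref{eq:laplace} give $t\,\nu(\Sigma)\le C\zeta$.
With \eqref{eq:trunc} and the bound on $\delta_k$, this yields
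\[
k\delta_k^*\le1+C\sqrt{R^{3/4}\big(k\delta^*_k+R^{3/4}\big)} .
\]
Thus $k\delta_k^*\le CR^{3/4}$.
\end{proof}

\subsection{Asymptotic independence}

From now on $\Omega_j$ is the strip $\{|x_1|\le j\}$ in $\T_{16k}$, and $U$ is the complement of $\Omega_{6k}$.

\begin{proposition}\label{prop:indep}
If $\chi(h)<\infty$, then the law of $(\rho|_{\Omega_k},\rho|_U)$ under $\mu_{\T_{16k}}$ is within $C(\log k)^{-1/4}$ of a product measure in total variation.
\end{proposition}

\begin{proof}
Take $\cM=\T_{16k}$ and $\cM'=\Omega_{6k}$.
For $x\in\Omega_{4k}$ we have $x+\Lambda_k\subset\cM'$, so \eqref{eq:setting} holds with $\delta=\delta_k^*+\delta_k$.
Let $\tilde\nu$ be the product of the marginal of $\nu'$ on $\Omega_{6k}$ and the marginal of $\nu$ on $U$.
For $j\le3k$, its conditional law on $\Omega_j$ is $\gamma'_{\Omega_j}$.

By Lemma~\ref{lem:FKG}, the conditional law of $\nu$ on $\Omega_{6k}$, given any values on $U$, dominates the marginal of $\nu'$ there.
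So there is a coupling $(\rho,\rho')$ of $\nu$ and $\tilde\nu$ with $\rho\ge\rho'$ everywhere and $\rho=\rho'$ on $U$.
By Lemma~\ref{lem:cost}, Proposition~\ref{prop:influence} and $n\ge2$,
\begin{equation}\label{eq:cost}
\E\,\Delta_{\Omega_j}\le CR^{3/2}\le C(\log k)^{3/4},\qquad j\le3k .
\end{equation}

Let $E$ be an event depending on the values on $\Omega_k\cup U$.
Let $f_j$ and $f'_j$ be its conditional probabilities under $\nu$ and $\tilde\nu$, given the values outside $\Omega_j$.
Under $\tilde\nu$, the sequence $f'_j$ is a reverse martingale with values in $[0,1]$.
Its increments are orthogonal, so
\[
\sum_{j=k}^{2k-1}\tilde\nu\big((f'_j-f'_{j+\ell})^2\big)\le\ell .
\]
Fix $j$ in this range with $\tilde\nu(|f'_j-f'_{j+\ell}|)\le\sqrt{\ell/k}$, and put $i=j+\ell\le3k$.

For any configuration $s$ on $\Omega_i$ bounded by $R$, the configurations $(s,\rho)$ and $(s,\rho')$ coincide on $U$ and within distance $\ell$ of $\Omega_j$.
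Lemma~\ref{lem:ratio} with $X=\Omega_j$ therefore gives $|f_j(s,\rho)-f'_j(s,\rho')|\le1/k$.
Now use the identity $f_i(\rho)=\int f_j(s,\rho)\,\gamma_{\Omega_i}(\dif s|\rho)$, followed by Lemma~\ref{lem:ratio} with $X=\Omega_i$:
\begin{align*}
|f_i(\rho)-f'_i(\rho')|
&\le\frac1k+\int|f'_j(s,\rho')-f'_i(\rho')|\,\gamma_{\Omega_i}(\dif s|\rho)\\
&\le\frac1k+e^{\Delta_{\Omega_i}}\int|f'_j(s,\rho')-f'_i(\rho')|\,\gamma'_{\Omega_i}(\dif s|\rho').
\end{align*}
The last integral has expectation $\tilde\nu(|f'_j-f'_i|)\le\sqrt{\ell/k}$.
We use this estimate on the event $\Delta_{\Omega_i}\le\frac14\log k$, and the bound $1$ on its complement.
By \eqref{eq:cost} and Markov's inequality,
\[
|\nu(E)-\tilde\nu(E)|\le C(\log k)^{-1/4}+k^{-1}+k^{1/4}\sqrt{\ell/k}\le C(\log k)^{-1/4}.
\]
This holds for every $E$, and $\nu$ is within $k^{-10}$ of the law of $\rho$ under $\mu_{\T_{16k}}$.
\end{proof}

\section{The mass gap}\label{sec:gap}

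\subsection{Ratio of partition functions}

\begin{proposition}\label{prop:purity}
If $\chi(h)<\infty$, then $s_{16k}(h)\le C(\log k)^{-1/4}$ for large $k$.
\end{proposition}

\begin{proof}
Let $L=16k$.
Let $\Gamma$ be the column of plaquettes of $\T_L$ between $x_1=0$ and $x_1=1$, and let $\Gamma'$ be its translate by $L/2$.
Consider the joint law of $(\rho,\eta)$, whose weight is
\[
\prod_xe^{h\rho_x-V(\rho_x)}\prod_p\hat w(\eta_p)\prod_{xy}I_{\nabla_{xy}\eta}\big(\sqrt{\rho_x\rho_y}\big).
\]
Its total mass is $\cZ(L,2L)$, up to a constant factor per site which cancels in $s_L$.
On each horizontal edge $e$ of $\Gamma$ and $\Gamma'$, expand $I_u(J)=\sum_{j\ge0}b(u,j)J^j$, where $b\ge0$, and keep the exponent $j_e$ as an extra random variable.
Let $\xi$ consist of the heights and exponents of $\Gamma$, and let $\xi'$ consist of those of $\Gamma'$.
These take values in a countable set.

Condition on $\rho$, and pin the four columns of plaquettes at distance $k-2$ from $\Gamma$ or $\Gamma'$.
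By Proposition~\ref{prop:heights}, this changes the law of $(\xi,\xi')$ by at most $Cke^{-ck}$.
After pinning, $\xi$ and $\xi'$ are independent, and their laws depend only on $\rho|_{\Omega_k}$ and on $\rho|_U$, respectively.
By Proposition~\ref{prop:indep}, the law $P$ of $(\xi,\xi')$ is therefore within $\epsilon:=C(\log k)^{-1/4}$ of a product $\pi\otimes\pi'$.

Let $\mathsf K(\xi,\xi')\ge0$ be the total weight of the half torus $1\le x_1\le L/2$, given $\xi$ and $\xi'$.
We include in it the factors $\rho_x^{j_e/2}$ of its boundary sites, and the square roots of the factors $\hat w$ and $b$ of $\Gamma$ and $\Gamma'$.
Reflection shows that $\mathsf K$ is symmetric.
Gluing two or four copies gives
\[
\cZ(L,2L)=\operatorname{Tr}\mathsf K^2,\qquad\cZ(2L,2L)=\operatorname{Tr}\mathsf K^4,\qquad P(\xi,\xi')=\frac{\mathsf K(\xi,\xi')^2}{\operatorname{Tr}\mathsf K^2}.
\]
Consequently,
\[
\frac{\av{\sqrt\pi,\mathsf K\sqrt{\pi'}}}{(\operatorname{Tr}\mathsf K^2)^{1/2}}=\sum\sqrt{P\cdot(\pi\otimes\pi')}\ge\sum\min\{P,\pi\otimes\pi'\}\ge1-\epsilon .
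\]
Hence $\operatorname{Tr}\mathsf K^4\ge\|\mathsf K\|^4\ge(1-\epsilon)^4(\operatorname{Tr}\mathsf K^2)^2$, which is the claim.
\end{proof}

\subsection{Doubling}\label{sec:doubling}

This subsection follows \cite[Sec.~2]{OAI26}.
Let $\mathsf T_v$ be the transfer operator of \eqref{eq:measure} for circumference $v$.
It acts on functions of the Higgs field and the vertical links of one column of sites.
Its kernel is obtained by integrating out the horizontal links, with the weight of each column shared equally between its two sides.
The kernel is strictly positive and symmetric, and it is square integrable because $n\ge2$.
Let $\lambda_0>|\lambda_1|\ge|\lambda_2|\ge\dots$ be the eigenvalues.
For even $u$ we have $\cZ(u,v)=\sum_i|\lambda_i|^u$. Set
\[
S(u,v):=\log\frac{\cZ(u,v)^2}{\cZ(2u,v)},\qquad \mathsf x(u,v):=\sum_{i\ge1}|\lambda_i/\lambda_0|^u,
\]
so that $s_L=S(L,2L)$.

\begin{lemma}\label{lem:doubling}
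Suppose that $s_L<1/100$, and let $L_j=2^jL$. Then, for all $j\ge0$,
\[
\mathsf x(L_j,4L_j)\le e^{-2^j},\qquad 0\le4\log\cZ(L_j,2L_j)-\log\cZ(2L_j,4L_j)\le e^{-2^j}.
\]
\end{lemma}

\begin{proof}
The numbers $t_i=|\lambda_i|^u/\cZ(u,v)$ add up to one, and
\[
e^{-S(u,v)}=\sum_it_i^2\le t_0=\frac1{1+\mathsf x(u,v)} .
\]
So $S\ge0$ and $\mathsf x\le e^S-1$. If $S(u,v)\le\frac14$, it follows that
\begin{equation}\label{eq:square}
S(2u,v)\le2\mathsf x(2u,v)\le2\mathsf x(u,v)^2\le4S(u,v)^2\le S(u,v).
\end{equation}
Since $\cZ(u,v)=\cZ(v,u)$, we have the two identities
\[
4\log\cZ(L,2L)-\log\cZ(2L,4L)=2S(L,2L)+S(2L,2L)=2S(2L,L)+S(L,4L).
\]
By \eqref{eq:square}, the middle expression lies in $[0,3s_L]$.
Hence $S(L,4L)\le3s_L$, and \eqref{eq:square} gives $s_{2L}\le36s_L^2$.
By induction, $36s_{L_j}\le(0.36)^{2^j}\le e^{-2^j}$.
Both claims follow from these bounds at scale $L_j$.
\end{proof}

\begin{lemma}\label{lem:gap}
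If $s_L<1/100$, then every weak limit of the measures $\mu_{\T_{L_j}}$ has a mass gap $1/L$.
\end{lemma}

\begin{proof}
Let $\mathsf T=\mathsf T_{4L_j}$, and let $\omega_j$ be the measure on the infinite cylinder of circumference $4L_j$ defined by the positive top eigenfunction of $\mathsf T$.
Under $\omega_j$ the columns form a stationary reversible Markov chain.
Given the columns, the horizontal links of different steps are independent, each with a law depending only on the two adjacent columns.
By Lemma~\ref{lem:doubling}, the transition operator has norm $|\lambda_1|/\lambda_0\le e^{-1/L}$ on functions of mean zero.
So $\omega_j$ satisfies \eqref{eq:gap} with $M=1/L$.

Let $F$ be bounded and supported in a slab of $u\le L_j$ steps.
Inserting $F$ into $\mathsf T^u$ gives an operator $\mathsf T_F$ whose kernel is bounded in modulus by that of $\|F\|_\infty\mathsf T^u$.
Thus $\|\mathsf T_F\|\le\|F\|_\infty\lambda_0^u$.
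Separating the top eigenvalue in
\[
\mu_{\T_{2L_j}}(F)=\frac{\operatorname{Tr}(\mathsf T_F\mathsf T^{2L_j-u})}{\operatorname{Tr}\mathsf T^{2L_j}}
\]
gives $|\mu_{\T_{2L_j}}(F)-\omega_j(F)|\le2\|F\|_\infty\mathsf x(L_j,4L_j)\to0$.
Therefore \eqref{eq:gap} passes to the limit for bounded continuous local $F$ and $G$.
It extends to $L^2$ by density.
\end{proof}

\subsection{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Then (ii) follows from Proposition~\ref{prop:purity}.
Under $\mu_{\T_{16k}}$ the field $\rho$ dominates its law under $\mu_{\Lambda_k}$, and by Proposition~\ref{prop:influence} the mean of each $\rho_x$ tends to $\sigma(h)$ under both.
An ordered coupling shows that the two laws of $\rho$ have the same limit.
By \eqref{eq:conv},
\begin{equation}\label{eq:periodic}
\mu_{\T_{16k},h}\to\mu_h,\qquad\mu_{\T_{16k},h}(\rho_0)\to\sigma(h).
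\end{equation}
Lemma~\ref{lem:gap} now gives the mass gap $1/L$ for any $L$ as in (ii).

Since $\sigma$ is increasing, it has a finite derivative almost everywhere.
Hence $\cE$ is a null set.

Assume (ii).
By continuity, $s_L<1/100$ on a compact interval $I$ containing $h$ in its interior.
Put $p_j=(2L_j^2)^{-1}\log\cZ(L_j,2L_j)$.
By Lemma~\ref{lem:doubling}, $|p_{j+1}-p_j|\le e^{-2^j}$ on $I$.
The derivatives in $h$ of $\log\cZ$ are cumulants of $\sum_x\rho_x$, so Lemma~\ref{lem:moments} gives $|p_j^{(r)}|\le C_rL_j^{2r}$ on $I$ for $r\ge1$.
The interpolation inequality $\|f\|_{C^r(I)}^2\le C_{r,I}\|f\|_{C^0(I)}\|f\|_{C^{2r}(I)}$ shows that $p_j$ converges in every $C^r(I)$ to a smooth function $p$.
Since $p_j'=\mu_{\T_{L_j}}(\rho_0)$, \eqref{eq:periodic} gives $p'=\sigma$ on the dense set $I\setminus\cE$.
As $\sigma$ is increasing and $p'$ is continuous, they agree on the interior of $I$.
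This proves (iii).

Finally, (iii) implies (i).
Condition (iii) is open in $h$, so $\cE$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Here $\rho\equiv\alpha$.
Convergence to a common limit and the decay of covariances in boxes follow from Lemma~\ref{lem:local}.
In the proof of Proposition~\ref{prop:purity}, Proposition~\ref{prop:indep} is now trivial.
We may therefore take $\epsilon=Cke^{-ck}$, with constants depending only on $w$.
So $s_L<1/100$ for some $L$ independent of $\alpha$, and Section~\ref{sec:doubling} applies without change.
\end{proof}

\section{Exceptional masses}\label{sec:exceptional}

We use the standard chessboard method for phase coexistence.
Given the fields on two opposite lines of sites of $\T_L$, the two halves of the torus are independent mirror images.
The law of $\rho$ is therefore reflection positive in such lines.
Let $E$ be an event of the four corners of a plaquette that is invariant under its reflections.
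The chessboard estimate \cite{FILS78} states that, for every set $D$ of plaquettes,
\begin{equation}\label{eq:chess}
\mu_{\T_L}(E\text{ holds on all of }D)\le\mu_{\T_L}(E\text{ holds everywhere})^{|D|/|\T_L|}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nonempty}]
Let $W_h(t)=(t-1)^2(t-3)^2-ht$, and let $V(\rho)=2\rho+\lambda W_0(\rho/\lambda)$ with $\lambda$ large.
Suppose that $\cE$ is disjoint from $I=[-\frac1{10},\frac1{10}]$.
In the variable $\varphi=\phi/\sqrt\lambda$, the density on $\T_L$ is proportional to $e^{-\lambda\mathcal H}\prod_pw$, where
\[
\mathcal H=\frac12\sum_{xy}|\varphi_x-e^{iA_{xy}}\varphi_y|^2+\sum_x\big(W_h(|\varphi_x|^2)-\min_{t\ge0}W_h(t)\big)\ge0 .
\]
Fix $b>0$.
The event $\mathcal H\ge b|\T_L|$ has weight at most $(Ce^{-b(\lambda-1)})^{|\T_L|}$.
Integrating over a small neighbourhood of a constant minimiser shows that the total weight is at least $(c_be^{-b\lambda/4})^{|\T_L|}$.
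For large $\lambda$, the event thus has probability at most $e^{-b\lambda|\T_L|/2}$, uniformly in $h\in I$.

Let $f_x$ equal $0$ if $|\varphi_x|^2\le\frac32$, equal $1$ if $|\varphi_x|^2\ge\frac52$, and be affine in $|\varphi_x|^2$ in between.
Call a plaquette \emph{bad} unless $f=0$ at all four corners or $f=1$ at all four corners.
A bad plaquette has either a corner with $|\varphi_x|^2\in(\frac32,\frac52)$, where $W_h$ exceeds its minimum by at least $\frac15$, or an edge along which $|\varphi|$ changes by at least $\sqrt{5/2}-\sqrt{3/2}$.
So if all plaquettes are bad, then $\mathcal H\ge b|\T_L|$ for a universal $b>0$.
By \eqref{eq:chess}, any $j$ given plaquettes are all bad with probability at most $e^{-b\lambda j/2}$.

If $f_0(1-f_x)>0$, then a bad plaquette touches $0$ or $x$, or there is a circuit of bad plaquettes which surrounds one of these sites or winds around the torus.
Summing over circuits and using \eqref{eq:periodic}, we find that for large $\lambda$,
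\[
\mu_h\big(f_0(1-f_x)\big)\le\tfrac1{10}\qquad\text{for all }x\in\Z^2,\ h\in I .
\]
By Theorem~\ref{thm:main}, $\mu_h$ is clustering, so $\pi(h)=\mu_h(f_0)$ satisfies $\pi(1-\pi)\le\frac1{10}$ on $I$.

For $h=\frac1{10}$, the function $W_h$ exceeds its minimum by at least $\frac1{20}$ on $[0,\frac52]$.
For $h=-\frac1{10}$ the same holds on $[\frac32,\infty)$.
Applying \eqref{eq:chess} to the event that some corner lies in this range gives $\pi(-\frac1{10})<\frac12<\pi(\frac1{10})$ for large $\lambda$.
Finally, an ordered coupling gives $|\pi(h)-\pi(h')|\le|\sigma(h)-\sigma(h')|/\lambda$, so $\pi$ is continuous on $I$.
It therefore takes the value $\frac12$, which contradicts $\pi(1-\pi)\le\frac1{10}$.
\end{proof}

\appendix
\section{Symbolic index}

\begin{center}\small
\begin{tabular}{lll}
\toprule
Symbol(s) & Meaning & Defined in\\
\midrule
$\Delta_X$ & Bound on the log-ratio of two conditional laws & Lemma~\ref{lem:ratio}\\
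$\cE$ & Set where the susceptibility is infinite & Theorem~\ref{thm:main}\\
$\eta,\ \bP^Y_J$ & Height function and its law, pinned on $Y$ & \eqref{eq:dual}\\
$H_x,\ \psi$ & Derivative of $\log Z_\cM$ and the associated cost & \eqref{eq:psi}\\
$\cM,\ Z_\cM(\rho)$ & Model and its conditional partition function & \eqref{eq:Zrho}\\
$\mu_{\Lambda,h}$ & Lattice YMH measure & \eqref{eq:measure}\\
$\nu,\ \nu',\ R,\ \ell$ & Truncated laws of $\rho$, truncation level, range & Section~\ref{sec:comparison}\\
$s_L,\ \T_L$ & Logarithmic partition function ratio, torus & \eqref{eq:sL}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
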